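\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\past}{\mathcal{P}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{An Independence Theorem for Finite-State Dimension\\ under Arithmetic and Applications}
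\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-state dimension of a real number measures how well finite automata can compress its digits, and it equals $1$ exactly for normal numbers. It does not change when the number is shifted by a rational or multiplied by a non-zero rational. Much less is known about other operations. \emph{How are the digit statistics of $x$ related to those of $\sqrt2\,x$, of $x^2$, or of $1/x$?}

We show that they are independent, in the sense that entropy deficits add. Let $f_1,\dots,f_d$ be real analytic functions of which no non-trivial integer combination is constant. Every $\times b$-invariant measure $\mu$ on the $d$-torus with normalized entropy $h(\mu)\ge d-1$ is the joint digit statistics of $f_1(x),\dots,f_d(x)$ for some $x$. For ergodic $\mu$, these $x$ form a set of Hausdorff dimension exactly $h(\mu)-(d-1)$. No Diophantine condition is needed.

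As an application we determine which finite-state dimensions and strong dimensions of $\gamma_1x,\dots,\gamma_dx$ occur together for every rationally independent choice of multipliers. For example: \emph{if $\gamma$ is irrational and $s,t\in[0,1]$ satisfy $s+t\ge1$, then some $x\neq0$ has $\dim_{FS}(x)=\Dim_{FS}(x)=s$ and $\dim_{FS}(\gamma x)=\Dim_{FS}(\gamma x)=t$. For almost every $\gamma$ no other pairs occur.} The proof combines a projection theorem for invariant measures, valid in all dimensions, with an argument that turns upper bounds for slices into lower bounds on every slice.
\end{abstract}

\section{Introduction}

The finite-state dimension $\dim_{FS}(x)$ and strong dimension $\Dim_{FS}(x)$ of a real number $x$ are the best lower and upper compression ratios that lossless finite automata achieve on its base-$b$ digits \cite{DLLM,AHLM}. The number is normal to base $b$ if and only if $\dim_{FS}(x)=1$ \cite{BHV}. Wall \cite{Wall} proved that normality survives addition of a rational and multiplication by a non-zero rational. Doty, Lutz and Nandakumar \cite{DLN} proved the same for both dimensions. Rauzy \cite{Rauzy} characterized the numbers whose addition preserves normality.

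Lutz, Nandakumar and Pulari \cite{LNP} showed that both dimensions can be read off from the subsequence limits of the Weyl averages $\frac1n\sum_{j<n}e^{2\pi i m b^jx}$. They used this criterion to bound the dimensions of integer combinations of independent numbers. All these results concern operations that commute with multiplication by $b$ on a torus. Multiplication by $\sqrt2$ does not, and neither does squaring. So we ask: \emph{which finite-state dimensions can $x$ and its images under such operations have at the same time?}

Earlier work on these operations concerns normality. Hochman and Shmerkin \cite{HS} proved that non-affine analytic images of typical points of certain self-similar measures are normal. Dayan, Ganguly and Weiss \cite{DGW} proved a result of this kind for irrational multipliers. Manai produces non-normal numbers with normal polynomial images \cite{ManaiMix} and studies which operations preserve normality \cite{ManaiOps}. For a single number, the sets with prescribed digit statistics are well understood \cite{Eggleston,Bowen,PS}. We know of no earlier theorem that prescribes general non-normal statistics for two of these numbers at once.

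Write $h(\mu)\in[0,d]$ for the entropy, to base $b$, of a measure on $\T^d$ that is invariant under multiplication by $b$. Our main result says that the joint statistics can be chosen freely as long as the deficit $d-h(\mu)$ is at most $1$.

\begin{theorem*}[Informal statement of Theorem \ref{thm:main}]
Let $f_1,\dots,f_d$ be real analytic on an interval, and suppose that no non-trivial integer combination of them is constant. Let $\mu$ be an invariant probability measure on $\T^d$ with $h(\mu)\ge d-1$. Then there are uncountably many $x$ such that
\[
\lim_{n\to\infty}\frac1n\sum_{j<n}e^{2\pi i b^j(m_1f_1(x)+\dots+m_df_d(x))}=\int e^{2\pi i\,m\cdot z}\,d\mu(z)\qquad\text{for all } m\in\Z^d .
\]
The set of these $x$ has Hausdorff dimension at least $h(\mu)-(d-1)$, with equality if $\mu$ is ergodic.
\end{theorem*}

The hypothesis on the functions excludes exactly the rational affine relations, where Wall's theorem and its extensions apply. The full statement allows $C^1$ functions and prescribes the whole set of subsequence limits, as the criterion of \cite{LNP} requires.

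The value $h(\mu)-(d-1)$ is what one predicts for a random slice of the set of $\mu$-typical points. The difficulty is that our curve is fixed in advance. Upper bounds valid for every slice are the subject of Furstenberg's conjectures \cite{Furstenberg}, proved in the plane by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. Such bounds do not by themselves show that a given slice contains a single point.

We choose the digits of $x$ one block at a time. The earlier blocks leave behind an offset, as in the constructions of Moreira and Yoccoz \cite{MY} and of Bloom and Croot \cite{BC}. For most offsets the next block can be given the right statistics, but our own choices might keep leading to the exceptional ones. The main new step shows that they do not. If they did, one line would carry too much mass of a suitable self-similar measure, and this would contradict the upper bound for slices (Section \ref{sec:lower}).

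For $d=2$ the upper bound that we need follows from Shmerkin's work \cite{Shmerkin}, and the underlying projection theorem is due to Hochman \cite{Hochman} and to Jordan and Rapaport \cite{JR}. The higher-dimensional theorems of Hochman \cite{HochmanRd} and of Corso and Shmerkin \cite{CS} involve exponential separation, which can fail for the auxiliary projections that arise here. We therefore prove the projection theorem from scratch in all dimensions (Theorem \ref{thm:proj}). The proof follows Hochman's principle that convolution increases entropy unless the measure is locally uniform in some direction. It needs no inverse theorem.

\subsection{Applications of our theorem}

Together with the criterion of \cite{LNP}, the main theorem answers the question above.

\begin{theorem*}[Informal statement of Theorem \ref{thm:fsd}]
Let $0\le s_i\le S_i\le1$ for $1\le i\le d$, and put
\[
\kappa=1-\sum_{i}(1-S_i)-\max_i\,(S_i-s_i).
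\]
If $\kappa\ge0$, then for any $f_1,\dots,f_d$ as above there are numbers $x$ with $\dim_{FS}(f_i(x))=s_i$ and $\Dim_{FS}(f_i(x))=S_i$ for all $i$. They form a set of Hausdorff dimension at least $\kappa$. For $f_i(x)=\gamma_ix$ and almost every $(\gamma_1,\dots,\gamma_d)$, the dimension is exactly $\kappa$, and no $x\ne0$ has these values when $\kappa<0$.
\end{theorem*}

We prove the necessity of $\kappa\ge0$ only for almost all multipliers. It is false for some multipliers, and for $(1,\sqrt2)$ it would imply that $\sqrt2$ is normal.

We also obtain an exact dimension formula when each $f_i(x)$ has prescribed ergodic statistics (Corollary \ref{cor:egg}). For instance, consider the $x$ whose binary digits have the statistics of coin tosses with bias $1/4$, while those of $x^2$ have the statistics of coin tosses with bias $1/3$. This set has dimension $H(1/4)+H(1/3)-1=0.729\ldots$, where $H$ is the binary entropy. Finally, typical points of \emph{any} ergodic measure of positive entropy become normal on multiplication by a given irrational, or on squaring (Corollary \ref{cor:normal}).

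\subsection{Organization of the article}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:proj} proves the projection theorem, and Section \ref{sec:upper} deduces the upper bound on lines. Section \ref{sec:lower} proves the matching lower bound. Section \ref{sec:main} passes from lines to curves and proves the main theorem. Section \ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

Fix integers $b\ge2$ and $d\ge2$. Logarithms and entropies are to base $b$, and $|\cdot|$ is the maximum norm. We identify $\T^d=\R^d/\Z^d$ with $[0,1)^d$ when we take digits. Let $\M$ be the set of Borel probability measures on $\T^d$ that are invariant under $z\mapsto bz$. The entropy $h(\mu)$ is the infimum over $n$ of $1/n$ times the entropy of the partition into $b$-adic cubes of side $b^{-n}$. We use standard facts from ergodic theory \cite{Walters}. In particular, $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$, and only Lebesgue measure has entropy $d$.

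Let $\rho(\mu,\nu)$ be the supremum of $\int\varphi\,d\mu-\int\varphi\,d\nu$ over $1$-Lipschitz functions $\varphi$ on $\T^d$. This metric is convex, is bounded by $1$, and induces weak convergence. Put
\[
E_n(z)=\frac1n\sum_{j<n}\delta_{b^jz \bmod 1}.
\]
The Fourier coefficients of $E_n(z)$ are the Weyl averages of $z$. Writing $\|\cdot\|$ for the distance to $\Z^d$, we have
\begin{equation}\label{eq:lip}
\rho(E_n(z),E_n(z'))\le\frac1n\sum_{j<n}\|b^j(z-z')\| .
\end{equation}
In particular the left side is at most $C/n$ if $\|z-z'\|\le Cb^{-n}$.

Let $\W(z)\subseteq\M$ be the set of limit points of $E_n(z)$. We call $z$ \emph{generic} for $\mu$ if $\W(z)=\{\mu\}$. We use the same notation on $\T$. The R\'enyi dimensions of an invariant measure equal its entropy, so the criterion of \cite{LNP} reads as follows.

\begin{theorem}[\cite{LNP}]\label{thm:weyl}
For every real $x$, $\dim_{FS}(x)=\inf_{\mu\in\W(x)}h(\mu)$ and $\Dim_{FS}(x)=\sup_{\mu\in\W(x)}h(\mu)$.
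\end{theorem}

\begin{definition}
A vector $\gamma\in\R^d$ is \emph{totally irrational} if its coordinates are linearly independent over $\Q$. A \emph{totally irrational slope} is a vector $\theta\in\R^{d-1}$ such that $(1,\theta)$ is totally irrational. A $C^1$ map $F=(f_1,\dots,f_d)$ from an open interval to $\R^d$ is \emph{independent} if $F'(x)$ is totally irrational for all but countably many $x$.
\end{definition}

A real analytic $F$ is independent exactly when no non-trivial integer combination of the $f_i$ is constant, since a non-zero analytic function has countably many zeros. Examples are $x\gamma$ with $\gamma$ totally irrational, $(x,x^2,\dots,x^d)$, and $(x,1/x)$.

For a bounded random vector $X\in\R^k$, put $[X]_n=\lfloor b^nX\rfloor$, with the floor taken in each coordinate. Constants in $O(1)$ may depend on the base, the dimensions and the linear maps involved, but never on a scale. We often use the following fact. Translating $X$ by a $\G$-measurable vector, moving it by $O(b^{-n})$, or applying a fixed injective linear map changes $H([X]_n\mid\G)$ by $O(1)$.

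\begin{lemma}\label{lem:cont}
If $X,X'\in\R^k$ can be coupled so that $\P(|X-X'|>b^{-t})\le\eps$, then
\[
\bigl|H([X]_t\mid[X]_{t-\ell})-H([X']_t\mid[X']_{t-\ell})\bigr|\le\eps k\ell+O(1).
\]
\end{lemma}

\begin{proof}
Conditioning on whether $|X-X'|\le b^{-t}$ changes each term by at most $\log2$. On this event the two terms differ by $O(1)$. On its complement both lie in $[0,k\ell]$.
\end{proof}

In one argument errors of size $O(1)$ are too large, and we use randomly shifted grids, as in \cite{Varju}. Let $U$ be uniform on $[0,1)^k$ and independent of all other variables. For $i\ge0$ let $Q_i(X)$ be the half-open cube of the grid $U+b^{-i}\Z^k$ that contains $X$. For $i<j$ put
\[
e_i(X\mid\G)=H(Q_i(X)\mid\G,U),\qquad
\Delta_i^j(X\mid\G)=e_j(X\mid\G)-e_i(X\mid\G)=H(Q_j(X)\mid Q_i(X),\G,U).
\]
Then $e_i(X\mid\G)=H([X]_i\mid\G)+O(1)$ and $e_i(bX\mid\G)=e_{i+1}(X\mid\G)$. Translating $X$ by a $\G$-measurable vector does not change $e_i(X\mid\G)$ at all. Enlarging $\G$ cannot increase $\Delta_i^j(X\mid\G)$.

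\section{Entropy of projections in totally irrational directions}\label{sec:proj}

Let $(\omega_j)_{j\in\Z}$ be a stationary ergodic process with values in $\{0,\dots,b-1\}^d$ and entropy $h$. Let $T$ be the shift and $\past$ the $\sigma$-algebra generated by the $\omega_j$ with $j\le0$. Put
\[
Z=\sum_{j\ge1}\omega_jb^{-j},\qquad A_n=\sum_{j=1}^n\omega_jb^{n-j},\qquad Z_n=Z\circ T^n ,
\]
so that $b^nZ=A_n+Z_n$.

\begin{theorem}\label{thm:proj}
Let $\pi$ be a linear map on $\R^d$ whose kernel is spanned by a totally irrational vector. Then $\frac1nH([\pi Z]_n)\to\min\{h,d-1\}$.
\end{theorem}

The proof needs five lemmas. The first two hold for arbitrary linear maps.

\begin{lemma}\label{lem:alpha}
For every linear $\pi:\R^d\to\R^k$ there is a number $\alpha(\pi)$, depending only on $\ker\pi$, such that both $e_n(\pi Z)$ and $e_n(\pi Z\mid\past)$ equal $\alpha(\pi)n+o(n)$.
\end{lemma}

\begin{proof}
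Since $b\pi Z=\pi\omega_1+\pi Z_1$, stationarity gives
\[
\Delta_{i+1}^{i+2}(\pi Z\mid\past)\ge\Delta_{i+1}^{i+2}(\pi Z\mid\past,\omega_1)=\Delta_i^{i+1}(\pi Z\mid\past).
\]
These numbers are at most $k$, so they converge to some $\alpha(\pi)$. This gives the claim for $e_n(\pi Z\mid\past)$. Next,
\[
0\le e_n(\pi Z)-e_n(\pi Z\mid\past)\le I(A_n;\past)+O(1)=H(A_n)-nh+O(1)=o(n).
\]
Two maps with the same kernel differ by an injective linear map on the image, so they have the same $\alpha$.
\end{proof}

Let $G_\ell(\pi)$ be the entropy of $[\pi Z]_\ell$ under the conditional distribution given $\past$. It is a $\past$-measurable random variable with mean $\alpha(\pi)\ell+o(\ell)$.

\begin{lemma}\label{lem:uniform}
Let $\mathcal L$ be a compact set of linear maps $\R^d\to\R^k$ on which $\alpha\ge a$. Let $G_\ell$ be the infimum of $G_\ell(\pi)$ over a fixed countable subset of $\mathcal L$. Then $\E(a\ell-G_\ell)_+=o(\ell)$.
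\end{lemma}

\begin{proof}
Fix $\eps>0$ and $\pi\in\mathcal L$. Choose $M\ge1/\eps$ with $\E G_M(\pi)\ge(a-\eps)M$. If $\pi'$ is within $b^{-M}$ of $\pi$, then $G_M(\pi')\ge G_M(\pi)-O(1)$ pointwise.

Expand $G_\ell(\pi')$ by the chain rule along the scales $t$ in one residue class modulo $M$. In the term from scale $t$ to scale $t+M$, condition also on $\omega_1,\dots,\omega_t$. Then $[\pi'Z]_t$ takes $O(1)$ values, and $b^t\pi'Z$ is a translate of $\pi'Z_t$. Averaging over the residue classes gives
\[
G_\ell(\pi')\ge\frac1M\sum_{t=0}^{\ell-M}\E\bigl[G_M(\pi)\circ T^t-O(1)\bigm|\past\bigr].
\]
The right side does not depend on $\pi'$. By the ergodic theorem, after division by $\ell$ it converges in $L^1$ to a constant that is at least $a-O(\eps)$. Finitely many such neighborhoods cover $\mathcal L$, and $\eps$ is arbitrary.
\end{proof}

In the next two lemmas $\pi:\R^d\to\R^k$ is onto, $k\ge1$, and $\alpha=\alpha(\pi)$. For $v\ne0$ in $\R^k$ let $p_v$ be the orthogonal projection onto $v^\perp$. We assume that for some $\eta>0$,
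\begin{equation}\label{eq:gap}
\alpha(p_v\pi)\ge\alpha-1+\eta\qquad\text{for all }v\ne0 .
\end{equation}
Let $\nu$ be the law of $\pi Z$ and let $\ell$ be a large integer. For a measure $\tau$ and a half-open cube $Q$ of side $b^{-i}$ with $\tau(Q)>0$, let $\tau^Q$ be the probability vector that lists the normalized masses of the subcubes of $Q$ of side $b^{-i-4\ell}$. Call $Q$ \emph{periodic}, with \emph{period} $v\in\pi(\Z^d)$, if $\nu(Q)$ and $\nu(Q+v)$ are positive and
\[
b^{-i-2\ell-1}<|v|\le b^{-i-2\ell},\qquad \|\nu^Q-\nu^{Q+v}\|_1\le b^{-2\ell}.
\]

\begin{lemma}\label{lem:periodic}
Assume \eqref{eq:gap}. Then
$\delta_\ell=\limsup_{N\to\infty}\frac1N\sum_{i<N}\P(Q_i(\pi Z)\text{ is periodic})$
tends to $0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Put $X=\pi Z$ and $t=i+2\ell$. For a periodic cube $Q$, let $V(Q)$ be its first period in a fixed enumeration of $\pi(\Z^d)$. For other cubes put $V(Q)=0$. Define
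\[
\widetilde X=\pi\sum_{j=1}^{t-\ell}\omega_jb^{-j},\qquad V=V(Q_i(\widetilde X)),\qquad X^*=X+JV,
\]
where $J$ is an independent uniform element of $\{0,\dots,b^\ell-1\}$. Since $|X-\widetilde X|=O(b^{-i-\ell})$ and the grid is random,
\begin{equation}\label{eq:samecube}
\P(Q_i(\widetilde X)\ne Q_i(X))=O(b^{-\ell}).
\end{equation}
We estimate $H^*=H([X^*]_t\mid[X^*]_{t-\ell})$ from both sides.

\emph{Upper bound.} Let $Q$ have period $v$, and let $\tau,\tau'$ be the normalized restrictions of $\nu$ to $Q$ and $Q+v$. Let $\partial(Q)$ be the $\tau$-mass of the points within $2b^{-t}$ of the boundary of $Q$. By periodicity, the translate $\tau+v$ can be coupled with $\tau'$ to within distance $b^{-t-2\ell}$, with failure probability at most $b^{-2\ell}/2$. Hence both $\tau$ and $\tau'$ give mass at least $1-\partial(Q)-b^{-2\ell}/2$ to $Q\cap(Q+v)$. They are proportional on this set, so their total variation distance is at most $\partial(Q)+b^{-2\ell}/2$.

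Thus $\tau+v$ can be coupled with $\tau$ to within $b^{-t-2\ell}$, with failure probability at most $\partial(Q)+b^{-2\ell}$. Compose fewer than $b^\ell$ translates of this coupling. For every $j<b^\ell$ we get a coupling of $\tau+jv$ with $\tau$ to within $b^{-t}$, with failure probability at most $b^\ell(\partial(Q)+b^{-2\ell})$. Because the grid is random, $\E\,\partial(Q_i(X))=O(b^{-2\ell})$. Using \eqref{eq:samecube}, we can therefore couple $X^*$ with a copy of $X$ to within $b^{-t}$, with failure probability $O(b^{-\ell})$. Lemma \ref{lem:cont} gives
\[
H^*\le\Delta_{t-\ell}^t(X)+O(1).
\]

\emph{Lower bound.} Let $\mathcal F$ be generated by $U$ and the $\omega_j$ with $j\le t-\ell$. Then $V$ is $\mathcal F$-measurable, and given $\mathcal F$ the vector $X^*$ lies in a set of diameter $O(b^{\ell-t})$. So $H^*\ge H([X^*]_t\mid\mathcal F)-O(1)$.

Where $V=0$, the conditional entropy of $[X^*]_t$ is $G_\ell(\pi)\circ T^{t-\ell}+O(1)$. Where $V\ne0$, the value $[X^*]_t$ determines $[p_VX]_t$ up to $O(1)$ choices, and it has entropy at least $\ell-O(1)$ given $X$. Its conditional entropy is then at least $\ell+G_\ell(p_V\pi)\circ T^{t-\ell}-O(1)$. Apply Lemma \ref{lem:uniform} to $\{\pi\}$ and to the compact family $\{p_v\pi\}$, using \eqref{eq:gap}. We obtain
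\[
H^*\ge\alpha\ell+\eta\ell\,\P(V\ne0)-o(\ell),
\]
where the error term does not depend on $i$.

By Lemma \ref{lem:alpha}, the average of $\Delta_{i+\ell}^{i+2\ell}(X)$ over $i<N$ tends to $\alpha\ell$. The two bounds and \eqref{eq:samecube} now give $\eta\ell\delta_\ell\le o(\ell)$.
\end{proof}

The next lemma rests on the fact that a measure without local periods reveals by how much it has been translated.

\begin{lemma}\label{lem:decode}
Assume \eqref{eq:gap}. Then $H([\pi A_n]_{dn})\le\alpha n+o(n)$.
\end{lemma}

\begin{proof}
Put $N=dn$, $A=A_n$, $X=\pi Z_n$, $Y=\pi A$ and $S=X+Y=b^n\pi Z$. Then $X$ has law $\nu$. Let $\nu_A$ be the law of $X$ given $A$, and let $\nu_S$ be the law of $S$. Fix $\ell$ and put $N'=N+4\ell$.

By Lemma \ref{lem:alpha}, $\Delta_0^{N'}(X)$ and $\Delta_0^{N'}(S)=\Delta_n^{n+N'}(\pi Z)$ both equal $\alpha N'+o(n)$. Also
\[
\Delta_0^{N'}(S\mid A)=\Delta_0^{N'}(X\mid A)\ge\Delta_0^{N'}(\pi Z\mid\past)=\alpha N'-o(n).
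\]
Conditioning on $A$ lowers each one-step increment by a non-negative amount. Hence
\[
\sum_{i<N}\bigl(\Delta_i^{i+4\ell}(R)-\Delta_i^{i+4\ell}(R\mid A)\bigr)=o(n)\qquad\text{for }R=X\text{ and }R=S .
\]
Each summand is the conditional mutual information $I(A;Q_{i+4\ell}(R)\mid Q_i(R),U)$. For $R=X$ it is the expected relative entropy of $\nu_A^Q$ with respect to $\nu^Q$, where $Q=Q_i(X)$. For $R=S$ it is the expected relative entropy of $\nu_A^{Q-Y}$ with respect to $\nu_S^Q$, where $Q=Q_i(S)$.

The vector $U-Y \bmod 1$ is uniform and independent of $(A,X)$. So the triples $(A,X,Q_i(S)-Y)$ and $(A,X,Q_i(X))$ have the same law. The inequalities of Pinsker and Cauchy--Schwarz now give
\begin{equation}\label{eq:match}
\sum_{i<N}\E\,\bigl\|\nu^{Q_i(S)-Y}-\nu_S^{Q_i(S)}\bigr\|_1=o(n).
\end{equation}

Suppose we are given $U$ and $Q_N(S)$, and so $Q=Q_i(S)$ for each $i<N$. Call $i$ \emph{good} for $y\in\pi(\Z^d)$ if $Q-y$ has positive $\nu$-mass, is not periodic, and satisfies $\|\nu^{Q-y}-\nu_S^Q\|_1\le b^{-2\ell}/2$. If $i$ is good for both $y$ and $y'$, then
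\begin{equation}\label{eq:annulus}
|y-y'|\notin(b^{-i-2\ell-1},\,b^{-i-2\ell}],
\end{equation}
since otherwise $y-y'$ would be a period of $Q-y$. Let $\Gamma$ be the set of $i<N$ that are not good for $Y$. By \eqref{eq:match} and the definition of $\delta_\ell$, the number $\delta=\E|\Gamma|/N$ is at most $\delta_\ell+o(1)$. Also $H(\Gamma)\le NH_2(\delta)$, where $H_2$ is the entropy of a coin with bias $\delta$.

Given $U$, $Q_N(S)$ and $\Gamma$, the possible values of $Y$ form a set of diameter $O(1)$. Cover it by $O(b^{2\ell k})$ subsets of diameter at most $b^{-2\ell}$, and refine the cover for $i=0,\dots,N-1$ in turn. If $i\notin\Gamma$, then by \eqref{eq:annulus} a subset of diameter at most $b^{-i-2\ell}$ already has diameter at most $b^{-i-2\ell-1}$. If $i\in\Gamma$, split each subset into $b^k$ parts of that smaller diameter. So $[Y]_N$ has $O(b^{k(2\ell+|\Gamma|)})$ possible values, and
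\[
H([Y]_N\mid Q_N(S),U)\le N\bigl(H_2(\delta)+k\delta\bigr)+O(\ell).
\]
Letting $n\to\infty$ and then $\ell\to\infty$, Lemma \ref{lem:periodic} shows that the left side is $o(n)$. Finally,
\[
I([Y]_N;Q_N(S)\mid U)\le e_N(S)-e_N(X\mid A)\le\alpha(n+N)-\alpha N+o(n).
\]
Adding the last two bounds proves the lemma.
\end{proof}

The following lemma takes the place of exponential separation. It is the only point where total irrationality is used.

\begin{lemma}\label{lem:dioph}
Suppose that $W=\ker\pi$ has dimension $r<d$ and contains a totally irrational vector. Then for infinitely many $n$, every fiber of the map $a\mapsto[\pi a]_{dn}$ on $\{0,\dots,b^n-1\}^d$ has at most $b^{(r-1)n}$ elements.
\end{lemma}

\begin{proof}
Let $L_n$ be the span of $\Lambda_n=\{a\in\Z^d:|a|\le b^n,\ |\pi a|\le b^{-dn}\}$. Each fiber lies in a translate of $L_n$, which is a graph over $\dim L_n$ of the coordinates. So it suffices to show that $\dim L_n\le r-1$ infinitely often. Suppose instead that $\dim L_n\ge r$ for all large $n$.

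Vectors in $\Lambda_n\cup\Lambda_{n+1}$ have norm $O(b^n)$ and lie within $O(b^{-dn})$ of $W$. The exterior product of $r+1$ of them has integer coordinates of size $O(b^{(r-d)n})$, so it vanishes for large $n$. Hence $L_n$ is eventually equal to a fixed rational subspace $L$ of dimension $r$. The exterior product of a basis of $L$ taken from $\Lambda_n$ has norm at least $1$ and lies within $o(1)$ of the line $\bigwedge^rW$. Letting $n\to\infty$ gives $L=W$. But a proper rational subspace contains no totally irrational vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $\gamma$ span the kernel. Write $\alpha(W)$ for the value of $\alpha$ on maps with kernel $W$. The inequality $\alpha(\R\gamma)\le\min\{h,d-1\}$ is immediate. For the converse put
\[
\phi(W)=h-\alpha(W)-\dim W+1,\qquad \phi_0=\max\{0,h-d+1\}.
\]
We must show that $\phi(\R\gamma)\le\phi_0$. If this fails, choose a subspace $W\ni\gamma$ of largest dimension $r$ with $\phi(W)>\phi_0$. Then $r<d$, because $\phi(\R^d)=h-d+1$. Put $\eta=\phi(W)-\phi_0$.

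Every $W'\supset W$ of dimension $r+1$ has $\phi(W')\le\phi_0$, that is, $\alpha(W')\ge\alpha(W)-1+\eta$. So a surjection $\pi'$ with kernel $W$ satisfies \eqref{eq:gap}. By Lemmas \ref{lem:decode} and \ref{lem:dioph}, for infinitely many $n$,
\[
hn\le H(A_n)\le H([\pi'A_n]_{dn})+(r-1)n\le(\alpha(W)+r-1)n+o(n).
\]
Thus $\phi(W)\le0$, a contradiction.
\end{proof}

\section{An upper bound on every line}\label{sec:upper}

From now on $k=d-1$. Let $B$ be a power of $b$. A \emph{weight in base $B$} is a function $q$ on $\{0,\dots,B-1\}^d$ with
\[
0\le q\le B^{-k},\qquad \sum_aq(a)\le1 .
\]
If $z\in\T^d$ has base-$B$ digits $a_1,a_2,\dots$, put $q_m(z)=q(a_1)\cdots q(a_m)$. This depends only on the cube of side $B^{-m}$ that contains $z$.

\begin{theorem}\label{thm:weights}
Let $\theta$ be a totally irrational slope and $q$ a weight in base $B$. As $m\to\infty$,
\[
\sup_{t\in\T^k}\ \sum_{0\le w<B^m}q_m\bigl(wB^{-m},\,t+\theta wB^{-m}\bigr)\le B^{-km+o(m)} .
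\]
\end{theorem}

The passage from a line to an invariant measure in the proof goes back to Furstenberg \cite{Furstenberg}.

\begin{proof}
Theorem \ref{thm:proj} holds in every base, so we may write $b$ for $B$. Replacing $q$ by $(1-\eps)q+\eps b^{-d}$, we may assume that $q>0$.

Choose $t=t(m)$ to maximize the sum, which takes finitely many values, and call the maximum $\Sigma_m$. Choose $w$ at random with probability proportional to its term. Let $\zeta$ be the corresponding point and $a_1,a_2,\dots$ its digits. Write $a_i^j=(a_i,\dots,a_j)$. The word $a_1^m$ and the integer $w$ determine each other, so
\begin{equation}\label{eq:gibbs}
\log\Sigma_m=H(a_1^m)+\sum_{j=1}^m\E\log q(a_j).
\end{equation}
Pass to a subsequence along which $\frac1m\log\Sigma_m$ tends to its upper limit, and along which the average over $j<m$ of the law of $(a_{j+1},a_{j+2},\dots)$ converges. The limit $\lambda$ is shift invariant. Let $\lambda_\xi$ denote its ergodic components.

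Put $\pi(u,y)=y-\theta u$. For a word of length $M$ put $c(a_1^M)=[\pi\sum_{i\le M}a_ib^{-i}]_M$. Regard $b^j\zeta \bmod 1$ as a point of $[0,1)^d$. Its image under $\pi$ is bounded, and is congruent modulo $\Z^k$ to $b^jt+\theta\lfloor wb^{j-m}\rfloor$. The latter is determined by $a_1^j$. So, given $a_1^j$, the variable $c(a_{j+1}^{j+M})$ takes $O(1)$ values, and
\[
H(a_{j+1}^{j+M}\mid a_1^j)\le H\bigl(a_{j+1}^{j+M}\mid c(a_{j+1}^{j+M})\bigr)+O(1).
\]
The left sides, summed over $0\le j\le m-M$, give at least $MH(a_1^m)-O(M^2)$. Conditional entropy is concave in the joint law, so along our subsequence
\[
\limsup\frac{H(a_1^m)}m\le\frac{H_\lambda(a_1^M)-H_\lambda(c(a_1^M))+O(1)}M .
\]
By concavity, $H_\lambda(c(a_1^M))\ge\int H_{\lambda_\xi}(c(a_1^M))\,d\xi$. Let $M\to\infty$, and apply Theorem \ref{thm:proj} to each component, with dominated convergence. This gives
\[
\limsup\frac{H(a_1^m)}m\le\int(h(\lambda_\xi)-k)_+\,d\xi .
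\]
The integral $\int-\log q(a_1)\,d\lambda_\xi$ is at least $h(\lambda_\xi)$ because $\sum q\le1$. It is at least $k$ because $q\le b^{-k}$. So the last bound is at most $\int-\log q(a_1)\,d\lambda-k$. Substituting in \eqref{eq:gibbs} gives $\limsup\frac1m\log\Sigma_m\le-k$.
\end{proof}

\section{A lower bound on every line}\label{sec:lower}

Throughout this section $\theta$ is a totally irrational slope, $\mu\in\M$, and $\sigma=h(\mu)-k>0$. Note that $\sigma\le1$.

\begin{theorem}\label{thm:lines}
For every $\eps>0$ there are arbitrarily large $n$ with the following property. For \emph{every} $t\in\T^k$, at least $b^{(\sigma-\eps)n}$ integers $w\in[0,b^n)$ satisfy
\[
\rho\bigl(E_n(wb^{-n},\,t+\theta wb^{-n}),\,\mu\bigr)<\eps .
\]
\end{theorem}

We first prove the corresponding statement for most offsets $t$. Fix $0<\eps<\sigma/2$. We start from a standard count of typical words.

\begin{lemma}\label{lem:words}
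For some $\ell_0$ there is a set $\A$ of at least $b^{(h(\mu)-\eps)\ell_0}$ $b$-adic cubes of side $b^{-\ell_0}$ such that $\rho(E_{\ell_0}(z),\mu)<\eps$ for every $z$ in these cubes.
\end{lemma}

\begin{proof}
Fix $L>2/\eps$. Draw $z_1,\dots,z_r$ independently from $\mu$, and concatenate their first $L$ digits. If $z$ begins with the resulting word, then by \eqref{eq:lip} the measure $E_{rL}(z)$ is within $1/L$ of $\frac1r\sum_iE_L(z_i)$. This average tends to $\mu$ in probability as $r\to\infty$, since $\mu$ is invariant. The first $L$ digits of $z_i$ have entropy at least $Lh(\mu)$. So, with probability tending to $1$, the word drawn has probability at most $b^{-(h(\mu)-\eps/2)rL}$. For large $r$, the words with both properties have total probability at least $1/2$. Take $\ell_0=rL$.
\end{proof}

Let $B=b^\ell$ and $c\in\{0,\dots,B-1\}^k$. For $0\le w<B$ put
\[
\zeta(c,w)=\bigl(w/B,\,(c+\theta w)/B\bigr)\in\T^d .
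\]
Call $w$ \emph{suitable} for $c$ if $\rho(E_\ell(\zeta(c,w)),\mu)<2\eps$. Call $c$ \emph{good} if at least $B^{\sigma-2\eps}$ values of $w$ are suitable for it, and \emph{bad} otherwise.

\begin{lemma}\label{lem:most}
The proportion of bad $c$ tends to $0$ as $\ell\to\infty$ through multiples of $\ell_0$.
\end{lemma}

\begin{proof}
Write $\ell=r\ell_0$, and regard $\A$ as a set of digits in base $b^{\ell_0}$. Let $N(c)$ count the $w$ for which the first $r$ digits of $\zeta(c,w)$ in this base all lie in $\A$. Such $w$ satisfy $\rho(E_\ell(\zeta(c,w)),\mu)<\eps$, by convexity.

The first base-$B$ digit of $\zeta(c,w)$ is $(w,\,c+\lfloor\theta w\rfloor \bmod B)$. This is a bijective function of $(c,w)$, so $\sum_cN(c)=|\A|^r$. Since $|\A|\ge b^{k\ell_0}$, the uniform distribution on $\A$ is a weight. Theorem \ref{thm:weights} gives $N(c)\le|\A|^rB^{-k+o(1)}$ for all $c$. Therefore the set
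\[
\mathcal C=\{c:N(c)\ge\tfrac12|\A|^rB^{-k}\}
\]
has density at least $B^{-o(1)}$. For large $\ell$, each $c\in\mathcal C$ has $N(c)\ge B^{\sigma-2\eps}$.

View $c$ as a string of $\ell$ digits from $\{0,\dots,b-1\}^k$, and let $f(c)$ be its Hamming distance to $\mathcal C$. For uniform $c$, the bounded differences inequality \cite{McDiarmid} says that $f$ deviates from its mean by $s$ or more, in a given direction, with probability at most $\exp(-2s^2/\ell)$. Since $f$ vanishes on $\mathcal C$, its mean is $o(\ell)$. Hence $f(c)\le\eps\ell$ for all but a vanishing proportion of $c$.

Suppose that $c$ and $c'\in\mathcal C$ differ in at most $\eps\ell$ digits. A difference in digit $i$ contributes at most $\sum_{j<i}(b-1)b^{j-i}\le1$ to the sum in \eqref{eq:lip}. So $\rho(E_\ell(\zeta(c,w)),E_\ell(\zeta(c',w)))\le\eps$ for every $w$. All $w$ counted by $N(c')$ are then suitable for $c$, and $c$ is good.
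\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
It suffices to prove the theorem with $4\eps$ in place of $\eps$. Put
\[
R=\lceil|\theta|\rceil+2,\qquad K=(2R+1)^k,\qquad M=(8K)^{1/\eps}.
\]
These constants do not depend on $\ell$. By Lemma \ref{lem:most} we can fix $\ell$ such that $B=b^\ell\ge M$, $(1+|\theta|)/\ell<\eps$, and the proportion of bad $c$ is at most $1/M$.

\emph{A random choice of digits.} For good $c$, let $p(\cdot\mid c)$ be uniform on the suitable $w$, and put $\beta(c)=1$. For bad $c$, let $p(\cdot\mid c)$ be uniform on $\{0,\dots,B-1\}$, and put $\beta(c)=M$. In both cases
\begin{equation}\label{eq:policy}
p(w\mid c)\le B^{-(\sigma-2\eps)},\qquad \beta(c)\,p(w\mid c)\le1 .
\end{equation}
Given $t$, start from $t_0=t$. At step $j$ put $c_j=\lfloor Bt_j\rfloor$, draw $w_j$ from $p(\cdot\mid c_j)$, and set
\[
t_{j+1}=Bt_j+\theta w_j \bmod 1 .
\]
After $m$ steps put $w=\sum_{j<m}w_jB^{m-1-j}$ and $\zeta=(wB^{-m},\,t+\theta wB^{-m})$. Write $P(w)=\prod_jp(w_j\mid c_j)$ for the probability of this outcome, and $X(w)$ for the number of $j<m$ with $c_j$ bad.

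By induction on $j$, we have $B^j\zeta=(u_j,\,t_j+\theta u_j)$ modulo $1$, where $w_j/B\le u_j<(w_j+1)/B$. Hence
\begin{equation}\label{eq:shadow}
\|B^j\zeta-\zeta(c_j,w_j)\|\le(1+|\theta|)/B .
\end{equation}
In particular, digit $j+1$ of $\zeta$ in base $B$ is $(w_j,\,c_j+\lfloor\theta w_j\rfloor+e \bmod B)$ for some $e\in\Z^k$ with $|e|\le R$.

\emph{Bad offsets are rarely visited.} We build a weight that rewards them. For a digit $(v,a)$ with $0\le v<B$ and $a\in\{0,\dots,B-1\}^k$, define
\[
q(v,a)=\frac{B^{-k}}{2K}\sum_{|e|\le R}\beta(c^e)\,p(v\mid c^e),\qquad c^e=a-\lfloor\theta v\rfloor-e \bmod B .
\]
By \eqref{eq:policy}, $q\le B^{-k}$. Also $\sum q=\frac12B^{-k}\sum_c\beta(c)\le1$. So $q$ is a weight. By the description of the digits of $\zeta$,
\[
q_m(\zeta)\ge(2K)^{-m}B^{-km}\,P(w)\,M^{X(w)} .
\]
Sum over $w$ and apply Theorem \ref{thm:weights}. For all large $m$, uniformly in $t$, we get $\E\,M^X\le(4K)^m$. By Markov's inequality,
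\[
\P(X\ge\eps m)\le(4K)^mM^{-\eps m}=2^{-m}.
\]

\emph{Counting.} By \eqref{eq:policy}, every outcome has probability at most $B^{-(\sigma-2\eps)m}$. So at least $\frac12B^{(\sigma-2\eps)m}$ outcomes $w$ have $P(w)>0$ and $X(w)<\eps m$. For each of them, $E_{\ell m}(\zeta)$ is the average of the measures $E_\ell(B^j\zeta)$ over $j<m$. By \eqref{eq:lip} and \eqref{eq:shadow}, such a measure is within $3\eps$ of $\mu$ whenever $c_j$ is good. Hence $\rho(E_{\ell m}(\zeta),\mu)<4\eps$. Take $n=\ell m$ with $m$ large.
\end{proof}

\section{The independence theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F:J\to\R^d$ be independent. Let $\K\subseteq\M$ be non-empty, compact and connected, and suppose that
\[
\sigma=\inf_{\mu\in\K}h(\mu)-(d-1)\ge0 .
\]
Then $\{x\in J:\W(F(x))=\K\}$ is uncountable and has Hausdorff dimension at least $\sigma$. If every measure in $\K$ is ergodic, the dimension equals $\sigma$.
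\end{theorem}

The upper bound comes from a more general statement. For $\lambda\in\M$ with ergodic components $\lambda_\xi$, put
\[
\Phi(\lambda)=\int\bigl(h(\lambda_\xi)-(d-1)\bigr)_+\,d\xi .
\]

\begin{theorem}\label{thm:upper}
Let $F:J\to\R^d$ be independent and $a\ge0$. The set of $x$ such that $\Phi(\lambda)\le a$ for some $\lambda\in\W(F(x))$ has Hausdorff dimension at most $a$.
\end{theorem}

The zeros of $f_1'$ are countable. Their complement is a countable union of intervals on which $f_1$ is a $C^1$ diffeomorphism, and such a map preserves Hausdorff dimension. So in both proofs we may assume that $F(x)=(x,g(x))$, where $g'(x)$ is a totally irrational slope for all but countably many $x$. We will use the following consequence of the mean value theorem. If $|g'-\theta|\le\eta$ on a $b$-adic interval $[x_1,x_1+b^{-N})$, then for $0\le u<1$,
\begin{equation}\label{eq:linearize}
\bigl\|b^NF(x_1+ub^{-N})-(u,\,t+\theta u)\bigr\|\le\eta,\qquad t=b^Ng(x_1).
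\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\eps>0$, and let $x$ and $\lambda$ be as in the statement. After passing to a subsequence, $\lambda$ is the image of a limit $\hat\lambda$ of the empirical measures of the digit sequence of $F(x)$. The evaluation map is at most $2^d$-to-one, so it preserves the entropy of each ergodic component.

By the Shannon--McMillan theorem, $-\frac1\ell\log\hat\lambda[a_1\cdots a_\ell]$ converges in $L^1(\hat\lambda)$ to the entropy of the ergodic component. Hence, for large $\ell$, the weight $q=\min\{\hat\lambda[\,\cdot\,],B^{-k}\}$ in base $B=b^\ell$ satisfies
\[
\int-\log q(a_1\cdots a_\ell)\,d\hat\lambda<\ell(k+a+\eps).
\]
We can perturb $q$ to a positive weight with rational values and keep this inequality. Split the digit positions into residue classes modulo $\ell$. For some $0\le r<\ell$ we get
\begin{equation}\label{eq:heavy}
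q_m(b^rF(x))\ge B^{-(k+a+\eps)m}\quad\text{for infinitely many }m .
\end{equation}
There are countably many triples $(\ell,q,r)$. So it suffices to show that, for each of them, the solutions of \eqref{eq:heavy} form a set of dimension at most $a+2\eps$. The curve $b^rF$ is again a graph with the same slopes, so we may assume $r=0$.

Let $\theta=g'(x_0)$ be totally irrational. Consider the cubes of side $B^{-m}$ that contain a point $(u,\,t+\theta u+e)$ with $0\le u<1$ and $|e|\le B^{-m}$. Each contains one of the points in Theorem \ref{thm:weights}, for one of $O(1)$ offsets near $t$. So for some $m_0$, and every $t$, the sum of $q_{m_0}$ over these cubes is at most $B^{-(k-\eps)m_0}$.

Let $I\ni x_0$ be a $b$-adic interval on which $|g'-\theta|\le B^{-m_0}$. Let $\Sigma_j$ be the sum of $q_{jm_0}$ over the cubes of side $B^{-jm_0}$ that meet $F(I) \bmod 1$. Apply \eqref{eq:linearize} over the first side of each such cube. For large $j$ this gives $\Sigma_{j+1}\le B^{-(k-\eps)m_0}\Sigma_j$. Thus $\Sigma_j\le CB^{-(k-\eps)jm_0}$, with $C$ independent of $j$.

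If $x\in I$ satisfies \eqref{eq:heavy}, then $q_{jm_0}(F(x))\ge B^{-(k+a+\eps)(j+1)m_0}$ for infinitely many $j$. At most $C'B^{(a+2\eps)jm_0}$ of the cubes counted in $\Sigma_j$ have this much weight. So these $x$ form a set of dimension at most $a+2\eps$. Countably many intervals $I$ cover all but countably many points of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu\in\K$ is ergodic, then $\Phi(\mu)=h(\mu)-k$. So the upper bound follows from Theorem \ref{thm:upper}. We prove the lower bound by constructing a random $x$.

Since $\K$ is compact and connected, there is a sequence $\nu_i\in\K$ with $\rho(\nu_i,\nu_{i+1})\to0$ whose set of limit points is $\K$. Put $\mu_i=(1-\frac1i)\nu_i+\frac1i\mathrm{Leb}$ and $\sigma_i=h(\mu_i)-k$. Then $\sigma_i>0$ and $\sigma_i\ge\sigma$. Put $\eps_i=\sigma_i/(i+1)$.

Call a $b$-adic interval $I\subseteq J$ \emph{$(i,n)$-ready} if the following holds. Every $b$-adic interval $I'\subseteq I$, of length $b^{-N}$ say, contains at least $b^{(\sigma_i-\eps_i)n}$ $b$-adic intervals of length $b^{-N-n}$ on which
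\begin{equation}\label{eq:block}
\rho(E_n(b^NF(x)),\mu_i)<2\eps_i .
\end{equation}
Suppose that $\theta=g'(x_0)$ is totally irrational, and fix $i$. Take $n>(1+|\theta|)/\eps_i$ from Theorem \ref{thm:lines}, applied to $\mu_i$ and $\eps_i$. By \eqref{eq:linearize} with $\eta=b^{-n}$ and by \eqref{eq:lip}, every sufficiently short $b$-adic interval containing $x_0$ is $(i,n)$-ready.

The construction runs in stages. Stage $i$ begins with an $(i,n_i)$-ready interval of length $b^{-N_i}$, where $n_i\le N_i/i$. For $i=1$ such an interval exists by the last paragraph. Each step of stage $i$ replaces the current interval by one of its subintervals satisfying \eqref{eq:block} with $n=n_i$, chosen uniformly. The stage ends as soon as the current length $b^{-N}$ has $N\ge(i+1)N_i$ and the current interval is $(i+1,n)$-ready for some $n\le N/(i+1)$. We then put $N_{i+1}=N$ and let $n_{i+1}$ be the least such $n$.

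The intervals shrink to a random point $x$. Each step has at least two choices, so the law $P$ of $x$ has no atoms. Almost surely, then, $x$ is not a $b$-adic rational and $g'(x)$ is totally irrational. For such $x$, every stage ends.

Let $i\ge2$. By \eqref{eq:block} and $N_{i-1}\le N_i/i$, the measure $E_{N_i}(F(x))$ is within $2\eps_{i-1}+1/i$ of $\mu_{i-1}$. For $N_i\le N\le N_{i+1}$, the measure $E_N(F(x))$ is a convex combination of $E_{N_i}(F(x))$, of measures satisfying \eqref{eq:block}, and of a remainder of weight at most $1/i$. Hence
\[
\rho(E_N(F(x)),\mu_i)\le2\eps_{i-1}+2\eps_i+2/i+\rho(\mu_{i-1},\mu_i)\longrightarrow0 .
\]
So $\W(F(x))$ is the set of limit points of $(\mu_i)$, which is $\K$. As $P$ has no atoms, there are uncountably many such $x$.

Let $I_N(x)$ be the $b$-adic interval of length $b^{-N}$ that contains $x$. Each step of stage $i$ fixes $n_i$ digits and has conditional probability at most $b^{-(\sigma_i-\eps_i)n_i}$. An incomplete step involves $o(N)$ digits. Thus
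\[
\liminf_{N\to\infty}-\frac1N\log P(I_N(x))\ge\sigma\qquad\text{almost surely.}
\]
The mass distribution principle gives dimension at least $\sigma$.
\end{proof}

\section{Finite-state dimension under real arithmetic}\label{sec:apps}

Given numbers $0\le s_i\le S_i\le1$ for $1\le i\le d$, define
\begin{align*}
D_F(s,S)&=\{x\ne0:\ \dim_{FS}(f_i(x))=s_i\text{ and }\Dim_{FS}(f_i(x))=S_i\text{ for all }i\},\\
\kappa(s,S)&=1-\sum_i(1-S_i)-\max_i\,(S_i-s_i).
\end{align*}

\begin{theorem}\label{thm:fsd}
\leavevmode
\begin{enumerate}
\item If $F$ is independent and $\kappa(s,S)\ge0$, then $D_F(s,S)$ is uncountable and has Hausdorff dimension at least $\kappa(s,S)$.
\item For Lebesgue almost every $\gamma\in\R^d$, the map $F(x)=x\gamma$ satisfies the following for all $(s,S)$. The set $D_F(s,S)$ is empty if $\kappa(s,S)<0$, and has Hausdorff dimension exactly $\kappa(s,S)$ otherwise.
\end{enumerate}
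\end{theorem}

\begin{proof}
Write $\kappa=\kappa(s,S)$, and note that
\begin{equation}\label{eq:kappa}
k+\kappa=\min_i\Bigl(s_i+\sum_{j\ne i}S_j\Bigr).
\end{equation}

(1) Consider the Bernoulli measures on $\T$ with digit probabilities $(1-(b-1)p,p,\dots,p)$, where $0\le p\le1/b$. They form a continuous family $(\beta_t)_{t\in[0,1]}$ with $h(\beta_t)=t$. Let $\K$ consist of the products $\beta_{t_1}\times\dots\times\beta_{t_d}$ such that $t_i\in[s_i,S_i]$ for all $i$, and $t_i\ne S_i$ for at most one $i$. This is a union of $d$ arcs with a common endpoint, so it is compact and connected. By \eqref{eq:kappa} its least entropy is $k+\kappa$.

If $\W(F(x))=\K$, then $\W(f_i(x))$ is the set of $i$-th marginals of measures in $\K$, namely $\{\beta_t:s_i\le t\le S_i\}$. By Theorem \ref{thm:weyl}, $f_i(x)$ has dimension $s_i$ and strong dimension $S_i$. Now apply Theorem \ref{thm:main}.

(2) The set $\{y:\dim_{FS}(y)\le s\}$ has Hausdorff dimension at most $s$, and $\{y:\Dim_{FS}(y)\le S\}$ has packing dimension at most $S$. This follows from the gale characterizations of these dimensions, as there are countably many finite-state gamblers \cite{DLLM,AHLM}. Also $\dim_H(A\times A')\le\dim_HA+\dim_PA'$ for all sets $A,A'$ \cite{Tricot}. So for an index $i$ and rationals $r_1,\dots,r_d\ge0$, the set
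\[
Y_{i,r}=\{z\in\R^d:\ z_1\ne0,\ \dim_{FS}(z_i)\le r_i,\ \Dim_{FS}(z_j)\le r_j\text{ for }j\ne i\}
\]
has Hausdorff dimension at most $a=r_1+\dots+r_d$.

The map $z\mapsto(z_2/z_1,\dots,z_d/z_1)\in\R^k$ is locally Lipschitz on $\{z_1\neq0\}$. If $a<k$, the image of $Y_{i,r}$ is Lebesgue null. If $a\ge k$, almost every fiber meets $Y_{i,r}$ in dimension at most $a-k$, by \cite[Theorem 7.7]{Mattila}. For almost every $\gamma$, these conclusions hold on the line $\R\gamma$ for all the countably many pairs $(i,r)$, and $\gamma$ is totally irrational. By \eqref{eq:kappa}, the set $\{x\gamma:x\in D_F(s,S)\}$ lies in sets $Y_{i,r}$ with $a$ arbitrarily close to $k+\kappa$. Together with (1), this proves (2).
\end{proof}

\textbf{Remark:} Take $F(x)=(x,\gamma x)$ and $x=1$. Then $s_1=S_1=0$ and $\kappa=\dim_{FS}(\gamma)-1$. So the emptiness assertion in (2) fails for every non-normal $\gamma$, and for a given $\gamma$ it implies that $\gamma$ is normal. Part (1) has no exceptional irrational multipliers.

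When the statistics of each $f_i(x)$ are ergodic, the exact formula holds for every independent $F$.

\begin{corollary}\label{cor:egg}
Let $F$ be independent, and let $\nu_1,\dots,\nu_d$ be ergodic invariant measures on $\T$. Put $\delta=\sum_i(1-h(\nu_i))$. The set of $x$ such that $f_i(x)$ is generic for $\nu_i$ for every $i$ has Hausdorff dimension $\max\{0,1-\delta\}$. It is uncountable if $\delta\le1$.
\end{corollary}

\begin{proof}
If $\delta\le1$, apply Theorem \ref{thm:main} to $\K=\{\nu_1\times\dots\times\nu_d\}$. For the upper bound, let $x$ be in the set and $\lambda\in\W(F(x))$. The marginals of $\lambda$ are the ergodic measures $\nu_i$, so almost every ergodic component of $\lambda$ has the same marginals. Each such component has entropy at most $d-\delta$. Hence $\Phi(\lambda)\le\max\{0,1-\delta\}$, and Theorem \ref{thm:upper} applies.
\end{proof}

Our last application shows that the same operations typically raise the finite-state dimension to $1$. For self-similar measures, results of this kind appear in \cite{HS,DGW}.

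\begin{corollary}\label{cor:normal}
Let $\nu$ be an ergodic invariant measure on $\T$ with $h(\nu)>0$, and let $F(x)=(x,g(x))$ be independent on $(0,1)$. Then $g(x)$ is generic for Lebesgue measure on $\T^{d-1}$ for $\nu$-almost every $x$. In particular, for each irrational $\gamma$, the numbers $\gamma x$, $x^2$ and $1/x$ are normal to base $b$ for $\nu$-almost every $x$.
\end{corollary}

\begin{proof}
By the Shannon--McMillan--Breiman theorem, $\nu$ gives no mass to sets of Hausdorff dimension less than $h(\nu)$. By Theorem \ref{thm:upper}, for $\nu$-almost every $x$ we have $\Phi(\lambda)\ge h(\nu)$ for all $\lambda\in\W(F(x))$. Almost every $x$ is also generic for $\nu$. Then almost every ergodic component $\lambda_\xi$ has first marginal $\nu$. Writing $\lambda_\xi'$ for its marginal on $\T^k$, we have $h(\lambda_\xi)\le h(\nu)+h(\lambda'_\xi)$. Since $\Phi(\lambda)\ge h(\nu)>0$, this forces $h(\lambda'_\xi)=k$ for almost every $\xi$. So every limit point of $E_n(g(x))$ is Lebesgue measure.
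\end{proof}

\end{document}
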